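\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\pagestyle{plain}

\title{Minimal equations for matrix Schubert varieties by sliding dots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Gao--Yong theorem that the elusive minors minimally generate a Schubert determinantal ideal. The proof also counts these minors.
\end{abstract}

\maketitle

\section{Introduction and Results}

Fix a field $\Bbbk$ and a permutation $w$ of $[n]=\{1,\ldots,n\}$. Let $M=(x_{ij})$ be the generic $n\times n$ matrix and let $R=\Bbbk[x_{ij}]$. Write $M^{[i,j]}$ for the part of $M$ in the first $i$ rows and first $j$ columns, and $m_{I,J}$ for the minor with row set $I$ and column set $J$. The \emph{dots} of $w$ are the positions $(a,w(a))$. A position $(a,c)$ is \emph{northwest} of $(i,j)$ if $a\leq i$ and $c\leq j$; ``southeast'' is also meant weakly. Let $r_{i,j}$ be the number of dots northwest of $(i,j)$.

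The \emph{matrix Schubert variety} $X_w$ consists of the $n\times n$ matrices whose northwest $i\times j$ submatrix has rank at most $r_{i,j}$ for all $i,j$. Its ideal $I_w\subset R$ is the \emph{Schubert determinantal ideal}. The \emph{Rothe diagram} and the \emph{essential set} of $w$ are
\begin{align*}
D(w)&=\{(i,j)\in[n]^2: w(i)>j,\ w^{-1}(j)>i\},\\
E(w)&=\{(i,j)\in D(w): (i+1,j)\notin D(w),\ (i,j+1)\notin D(w)\}.
\end{align*}
The minors of $M^{[e]}$ of size $r_e+1$, where $e\in E(w)$, are said to \emph{belong to} $e$ and are called \emph{essential}. W.~Fulton \cite[Proposition~3.3, Lemma~3.10]{Fulton} proved that the essential minors generate $I_w$. This is the only outside result that our proof of Theorem~\ref{thm:main} uses.

Some essential minors may be redundant. S.~Gao--A.~Yong \cite{GY} determined which ones to keep.

\begin{definition}[\cite{GY}]
Let $m_{I,J}$ belong to $e\in E(w)$. It \emph{attends} $M^{[i',j']}$ if
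\[
\bigl(|I\cap[i']|>r_{i',j'} \text{ and } J\subseteq[j']\bigr)
\quad\text{or}\quad
\bigl(I\subseteq[i'] \text{ and } |J\cap[j']|>r_{i',j'}\bigr).
\]
It is \emph{elusive} if it attends no $M^{[e']}$ with $e'\in E(w)$ and $r_{e'}<r_e$.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.6]{GY}}]\label{thm:main}
The elusive minors form a minimal generating set of $I_w$. Moreover, every $b\in D(w)$ is the southeast corner of an elusive minor.
\end{theorem}

We prove both assertions by comparing a minor with the dots of $w$. For a position $e$, let $A_e$ be the set of rows and $C_e$ the set of columns of the $r_e$ dots northwest of $e$.

\begin{proposition}\label{prop:key}
Let $m=m_{I,J}$ belong to $e\in E(w)$. Put $r=r_e$ and write
\begin{align*}
I&=\{i_1<\cdots<i_{r+1}\}, & A_e&=\{a_1<\cdots<a_r\},\\
J&=\{j_1<\cdots<j_{r+1}\}, & C_e&=\{c_1<\cdots<c_r\}.
\end{align*}
The following are equivalent:
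\begin{itemize}
\item[(a)] $m$ is elusive;
\item[(b)] $a_k\leq i_k$ and $c_k\leq j_k$ for all $1\leq k\leq r$;
\item[(c)] there is a matrix $P$ at which $m$ is the only nonvanishing essential minor.
\end{itemize}
\end{proposition}

Condition (b) says that the dots northwest of $e$ can slide southeast, keeping their pattern, onto the first $r$ rows and columns of $m$. To obtain $P$, slide them and add a $1$ in the southeast corner of $m$.

\begin{example}\label{exa:slide}
Take $w=619723458$, as in \cite[Example~1.7]{GY}, and $e=(3,8)$. The dots northwest of $e$ are $(1,6)$ and $(2,1)$, so $A_e=\{1,2\}$ and $C_e=\{1,6\}$. The minor $m_{\{1,2,3\},\{4,5,8\}}$ fails (b), since $j_2=5<6=c_2$. The minor $m_{\{1,2,3\},\{5,7,8\}}$ satisfies (b), and Figure~\ref{fig:slide} shows its matrix $P$.
\end{example}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.8]
\fill[gray!25] (4,0) rectangle (5,3);
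\fill[gray!25] (6,0) rectangle (8,3);
\draw[gray] (0,0) grid (8,3);
\foreach \c in {1,...,8} \node at (\c-0.5,3.35) {\small $\c$};
\foreach \a in {1,2,3} \node at (-0.35,3.5-\a) {\small $\a$};
\node at (5.5,2.5) {$\bullet$};
\node at (0.5,1.5) {$\bullet$};
\draw[->,thick] (5.7,2.5) -- (6.3,2.5);
\draw[->,thick] (0.7,1.5) -- (4.3,1.5);
\node at (6.5,2.5) {$1$};
\node at (4.5,1.5) {$1$};
\node at (7.5,0.5) {$1$};
\end{tikzpicture}
\caption{The two dots slide into the shaded minor, and a $1$ is added in its corner. All other entries of $P$ are $0$.}
\label{fig:slide}
\end{figure}

Three ingredients come from Gao--Yong: discarding minors by Laplace expansion, proving minimality by evaluation at a matrix, and the implication (a)$\Rightarrow$(b), which restates \cite[Claim~2.1]{GY}. All three are carried out in full below. What is new is the matrix $P$, together with the sufficiency of (b).

The test matrix in \cite{GY} is the antidiagonal of $m$. Verifying it takes a division into cases, a count of the antidiagonal entries in a rectangle, and a chain of estimates based on the supermodularity of $r_{i,j}$. The assertion about corners then takes a separate rank computation \cite[Proposition~2.2]{GY}. Our $P$ is built from $w$ itself, so it inherits the rank conditions from $w$ and these steps disappear. The assertion about corners becomes the case of equality in (b). The later papers of A.~Stelzer \cite{Stelzer} and C.~Mou--Q.~Song \cite{MS} on reduced Gr\"obner bases quote the results of \cite{GY}, and \cite[Section~3]{Stelzer} develops the same supermodularity estimate further. We know of no other proof of Theorem~\ref{thm:main}.

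Condition (b) treats rows and columns separately, so it lists the generators. For $b=(i,j)\in D(w)$, let $\mathcal A_b$ be the set of $r_b$-element subsets of $[i-1]$ whose $k$th smallest element is at least that of $A_b$, for every $k$. Define $\mathcal C_b$ in the same way from $[j-1]$ and $C_b$.

\begin{corollary}\label{cor:count}
The elusive minors are the minors $m_{I\cup\{i\},J\cup\{j\}}$ with $b=(i,j)\in D(w)$, $I\in\mathcal A_b$ and $J\in\mathcal C_b$. Hence the least number of generators of $I_w$ is
\[\sum_{b\in D(w)}|\mathcal A_b|\,|\mathcal C_b|.\]
\end{corollary}

That the corner of an elusive minor lies in $D(w)$ was first shown in \cite[Section~3]{Stelzer}. In Example~\ref{exa:slide}, the boxes with $r_b=0,1,2$ contribute $5$, $(1+2)(1+2+3+4)$ and $5+11$ to the sum, in agreement with \cite[Example~1.7]{GY}.

J.-C.~Hsiao \cite[Theorem~5.2]{Hsiao} and H.~Ulfarsson--A.~Woo \cite[Corollary~6.3]{UW} classified the matrix Schubert varieties that are complete intersections. Gao--Yong deduced the classification, in the form below, from Theorem~\ref{thm:main}. Corollary~\ref{cor:count} shortens that deduction too. As usual, $w$ \emph{avoids} a permutation $u$ if no subsequence of $w(1),\ldots,w(n)$ is ordered like $u$.

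\begin{corollary}[\cite{Hsiao,UW,GY}]\label{cor:ci}
The permutations $w$ for which $X_w$ is a complete intersection are those avoiding $1342$, $1423$ and $1432$.
\end{corollary}

\section{Proofs}

Transposition exchanges $w$ with $w^{-1}$ and rows with columns, and it preserves all of the definitions. This is the symmetry used below.

\subsection{Proof of Proposition~\ref{prop:key}}
We need two standard observations.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] For each $b\in D(w)$ there is an $e\in E(w)$ southeast of $b$ such that the same dots are northwest of $b$ and of $e$.
\item[(ii)] An essential minor that is not elusive lies in the ideal generated by the essential minors of smaller size.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Starting at $b$, step south or east within $D(w)$ for as long as possible. No step gains a dot, since a box of $D(w)$ has no dot on it, due west of it or due north of it.

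(ii) Let $m_{I,J}$ attend $M^{[e']}$, where $e'=(i',j')\in E(w)$ and $r_{e'}+1<|I|$. By symmetry, assume $|I\cap[i']|>r_{e'}$ and $J\subseteq[j']$. Laplace expansion along the first $r_{e'}+1$ rows writes $m_{I,J}$ as an $R$-linear combination of minors that belong to $e'$.
\end{proof}

\noindent (a)$\Rightarrow$(b): Let $e=(i,j)$, so that $A_e=\{a\leq i: w(a)\leq j\}$. Suppose (b) fails. By symmetry, assume $i_k<a_k$, with $k\leq r$ least. Then
\[a_1<\cdots<a_{k-1}<i_k<a_k,\]
so $w(i_k)>j$ and $r_{i_k,j}=k-1$. Also $w^{-1}(j)>i\geq i_k$, so $(i_k,j)\in D(w)$. Lemma~\ref{lem:basic}(i) gives $e'\in E(w)$ southeast of $(i_k,j)$ with $r_{e'}=k-1<r$. Now $M^{[e']}$ contains the first $k$ rows of $m$ in full. Thus $m$ attends $M^{[e']}$ and is not elusive.

\medskip
\noindent (b)$\Rightarrow$(c): Slide each dot $(a_k,c_l)$ northwest of $e$ to $(i_k,j_l)$. By (b), the dots move southeast. Let $P$ have $1$'s at the $r$ slid dots and at the corner $s=(i_{r+1},j_{r+1})$, and $0$'s elsewhere. The $1$'s form a permutation matrix on $I\times J$. So $m(P)=\pm1$, and every other minor of size at least $r+1$ vanishes at $P$.

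Let $m'$ belong to $e'\in E(w)$, with $m'(P)\neq0$. Then $P$ has more than $r_{e'}$ ones northwest of $e'$. A dot that ends northwest of $e'$ began there, so
\begin{equation}\label{eqn:slid}
\text{at most $r_{e'}$ slid dots are northwest of $e'$.}
\end{equation}
Hence $s$ is northwest of $e'$. But then so are all $r$ slid dots, and \eqref{eqn:slid} gives $r_{e'}\geq r$. Thus $m'$ has size at least $r+1$, and $m'=m$.

\medskip
\noindent (c)$\Rightarrow$(a): The essential minors smaller than $m$ vanish at $P$ and $m$ does not. So $m$ is elusive by Lemma~\ref{lem:basic}(ii). \qed

\subsection{Proof of Theorem~\ref{thm:main}}
The essential minors generate $I_w$. By Lemma~\ref{lem:basic}(ii) and induction on size, so do the elusive minors. By Proposition~\ref{prop:key}(c), none of them lies in the ideal generated by the others.

Given $b=(i,j)\in D(w)$, take $e$ from Lemma~\ref{lem:basic}(i). Then $A_e=A_b\subseteq[i-1]$ and $C_e=C_b\subseteq[j-1]$. So $m_{A_b\cup\{i\},\,C_b\cup\{j\}}$ belongs to $e$ and has southeast corner $b$. It satisfies (b) with equality, so it is elusive. \qed

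\subsection{Proof of Corollary~\ref{cor:count}}
Each listed minor belongs to the box $e$ that Lemma~\ref{lem:basic}(i) attaches to $b$. It satisfies (b), so it is elusive.

Conversely, let $m$ be an elusive minor that belongs to $e$, and let $s$ be its southeast corner. Then $s$ is northwest of $e$. By (b), every dot northwest of $e$ is strictly north and strictly west of $s$. Hence $s\in D(w)$, $A_s=A_e$ and $C_s=C_e$, and (b) says that $m$ is listed under $b=s$.

Distinct triples $(b,I,J)$ give distinct minors. Finally, by the graded Nakayama lemma, a minimal homogeneous generating set has the least possible size. \qed

\subsection{Proof of Corollary~\ref{cor:ci}}
The codimension of $X_w$ is $|D(w)|$ \cite[Proposition~3.3]{Fulton}. Since $A_b\in\mathcal A_b$ and $C_b\in\mathcal C_b$, Corollary~\ref{cor:count} shows that $X_w$ is a complete intersection exactly when $|\mathcal A_b|=|\mathcal C_b|=1$ for all $b\in D(w)$.

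For $b=(i,j)\in D(w)$, we have $|\mathcal A_b|=1$ if and only if $A_b$ consists of the $r_b$ largest elements of $[i-1]$. This fails if and only if there are $a<a'<i$ with $w(a)<j<w(a')$. In that case the positions $a<a'<i<w^{-1}(j)$ carry the pattern $1342$ or $1432$. Conversely, an occurrence of either pattern at $p_1<p_2<p_3<p_4$ arises in this way from $b=(p_3,w(p_4))$, $a=p_1$ and $a'=p_2$. So all $|\mathcal A_b|$ equal $1$ exactly when $w$ avoids $1342$ and $1432$. By symmetry, all $|\mathcal C_b|$ equal $1$ exactly when $w$ avoids their inverses, $1423$ and $1432$. \qed

\end{document}
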